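\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Sw}{\mathcal S}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\kinF}{{}^{\mathrm{kin}}F}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[Kinetic maximal regularity in mixed norms]{Kinetic maximal regularity in mixed Lebesgue norms: admissible orders of integration, temporal weights and trace spaces}
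\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all mixed Lebesgue norms with exponents in $(1,\infty)$ in which the (fractional) Kolmogorov equation has kinetic maximal regularity. Each of the $2n+1$ scalar variables has its own exponent, and the order of integration is arbitrary. Maximal regularity holds if and only if no velocity $v_i$ is integrated strictly before both $x_i$ and a second space-time variable. For these norms we find the exact threshold for temporal power weights and the trace space, at every order of smoothness. In all other norms the estimate fails because of Besicovitch sets. For $L^p_tL^q_xL^r_v$ and bounded velocities we compute the optimal loss of derivatives when $n=1$. For general $n$ the corresponding formula is shown to be equivalent to the Kakeya maximal conjecture in $\R^{n+1}$.
\end{abstract}

\maketitle

{\centering \textbf{AMS subject classification.} 35K65, 35B65, 42B25, 46E35\par}
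\vspace{1em}
\textbf{Keywords.} kinetic maximal regularity, Kolmogorov equation, mixed norms, temporal weights, trace spaces, Kakeya maximal function

\section{Introduction}

This article answers the question of which mixed Lebesgue norms allow a maximal regularity theory for the (fractional) Kolmogorov equation
\begin{equation}\label{eq:kol}
\begin{cases}
\partial_t u+v\cdot\nabla_x u+(-\Delta_v)^{\beta/2}u=f &\text{in }(0,T)\times\R^{2n},\\
u(0)=g.
\end{cases}
\end{equation}
The basic estimate bounds $(-\Delta_v)^{\beta/2}u$ by $f$ in $L^p$ when $g=0$. It is classical for $\beta=2$, and it is due to Chen and Zhang \cite{CZ} and to Huang, Menozzi and Priola \cite{HMP} for $\beta<2$.

Niebel and Zacher \cite{NZ} developed this estimate into a theory of kinetic maximal regularity. They measure $t^{1-\mu}f$ in $L^p((0,T);X^{s,q}_\beta)$, where $X^{s,q}_\beta$ is an anisotropic Bessel potential space over $L^q(\R^{2n})$. For $\beta\in(0,2]$, $s\ge0$, $p,q\in(1,\infty)$ and $\mu\in(1/p,1]$ they show that \eqref{eq:kol} induces an isomorphism between solutions and data, with $g$ in an anisotropic Besov space. Auscher and Niebel \cite{AN} have since treated negative smoothness and homogeneous spaces, with one exponent for all variables. In both works $x$ and $v$ have the same exponent, so that the free flow
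\[
[\Gamma(t)g](x,v)=g(x+tv,v)
\]
is an isometry of the underlying Lebesgue space.

Different exponents in $x$ and $v$ have been studied for $\beta=2$. Dong and Yastrzhembskiy \cite{DY1,DY2} allow VMO coefficients and Muckenhoupt weights in two families of norms. In the first, one integrates in $x$, then in $v_1,\dots,v_n$, and finally in $t$. In the second, one integrates jointly in $(t,x)$ and then in the velocities. Hirao \cite{Hi} proves homogeneous estimates in $L^r_vL^q_{t,x}$. The shear $u(t)\mapsto\Gamma(t)u(t)$ still preserves all of these norms in the unweighted case.

For the heat equation the order of integration is irrelevant, by Lizorkin's multiplier theorem \cite{Li}. We show that it is decisive for \eqref{eq:kol}. Give each of $t,x_1,\dots,x_n,v_1,\dots,v_n$ its own exponent in $(1,\infty)$ and integrate in any order. Say that one variable is integrated \emph{strictly before} another if it comes earlier and the exponent changes somewhere on the way. Our main result, Theorem \ref{thm:main}, holds for all $\beta>0$ and $s\in\R$. It states that kinetic maximal regularity with the weight $t^{1-\mu}$ is equivalent to the following two conditions.
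\begin{enumerate}
\item No $v_i$ is integrated strictly before both $x_i$ and another one of $t,x_1,\dots,x_n$.
\item We have $\mu>1/p_*$, where $p_*$ is the smallest exponent met between the integration in $t$ and the last integration in a space-time variable, both included.
\end{enumerate}
Under these conditions Theorem \ref{thm:trace} identifies the trace space and solves the Cauchy problem. For the norm $L^p_tL^q_{x,v}$ and $s\ge0$ the two theorems give the result of \cite{NZ}.

Several effects have no counterpart in the norms studied so far. In $L^r_vL^q_xL^p_t$, with time innermost, maximal regularity holds for all exponents. However, the threshold for the weight is $\max\{1/p,1/q\}$, and for $p\ne q$ the trace space is not invariant under translations in $v$ with uniform bounds. In $L^q_xL^r_vL^p_t$ with $q\ne r$ the free flow is unbounded, and maximal regularity holds for $n=1$ but for no other $n$. In $L^p_tL^q_xL^r_v$, the usual norm of kinetic Strichartz estimates, it holds only for $q=r$.

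In this last norm some smoothing survives if $f$ is supported in $\{\abs v<1\}$. For $q\le r$ we prove in Theorem \ref{thm:loss} that at least
\begin{equation}\label{eq:lossintro}
\Big(n\Big(\frac1q-\frac1r\Big)-\min\Big\{\frac1{p'},\frac1{q'}\Big\}\Big)_+
\end{equation}
velocity derivatives are lost, and the case $q>r$ is dual. This is the exact loss for $n=1$, and in an open range of exponents for every $n$. For $n\ge2$ we do not prove that it is exact for all exponents. We show that this statement is equivalent to the Kakeya maximal conjecture in $\R^{n+1}$.

The positive results rest on two observations. First, an integration by parts writes the solution in terms of Fourier multipliers and time averages of the free flow. These averages can be bounded even when the flow is not. Secondly, the characteristics should be parametrized by the space-time variable which is integrated last, and this need not be $t$. As in \cite{NZ,AN} we use an anisotropic Littlewood--Paley decomposition. The splitting which handles the weight goes back to Stein \cite{St}, see also \cite{PS}. The counterexamples adapt Fefferman's argument for the ball multiplier \cite{Fe}. Besicovitch sets were used by Ovcharov \cite{Ov} to disprove Strichartz estimates for free transport.

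The article is organized as follows. Section \ref{sec:def} contains the definitions and the main theorem. In Section \ref{sec:max} we estimate the maximal function along characteristics, and in Section \ref{sec:suff} we deduce maximal regularity. Section \ref{sec:trace} treats initial values. Section \ref{sec:nec} shows that the two conditions are necessary. The loss of derivatives is studied in Section \ref{sec:loss}. Three lemmas on Fourier multipliers are proved in the appendix.

We write $Y=\partial_t+v\cdot\nabla_x$, $D_v^\beta=(-\Delta_v)^{\beta/2}$ and $P=Y+D_v^\beta$. We set $x_0=t$ and $v_0=1$, so that $Y=\sum_{j=0}^nv_j\partial_{x_j}$, and call $x_0,\dots,x_n$ the space-time variables. The Fourier transform $\F$ and all multipliers $\phi(D)$ act in $(x,v)$, with dual variable $\zeta=(k,\xi)$. The support of $\F u$ in $\zeta$ is called the spectrum of $u$. Functions on $(0,T)\times\R^{2n}$ are extended by zero, and functions are restricted to $0<t<T$ whenever a weighted norm is taken. Constants in $\lesssim$ and $\simeq$ may depend on $n,\beta,s,\mu,T$ and the exponents.

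\section{Kinetic maximal regularity in mixed norms}\label{sec:def}

Let $y_1,\dots,y_{2n+1}$ be an enumeration of $t,x_1,\dots,x_n,v_1,\dots,v_n$, and let $p_1,\dots,p_{2n+1}\in(1,\infty)$. We denote by $E$ the space of functions on $\R^{1+2n}$ with finite norm
\[
\norm f_E=\Big\|\cdots\big\|\norm{f}_{L^{p_1}(\mathrm dy_1)}\big\|_{L^{p_2}(\mathrm dy_2)}\cdots\Big\|_{L^{p_{2n+1}}(\mathrm dy_{2n+1})},
\]
see \cite{BP}. This norm is translation invariant, and dilating one variable multiplies it by a constant. For sequences we put $\|(f_j)\|_{E(\ell^2)}=\|(\sum_j\abs{f_j}^2)^{1/2}\|_E$.

A maximal string of consecutive variables with equal exponents is called a \emph{layer}. By Fubini's theorem the order within a layer does not matter. We write $y\prec y'$ if $y$ lies in an earlier layer than $y'$.

\begin{definition}
The space $E$ is \emph{admissible} if there are no $i\in\{1,\dots,n\}$ and $j\in\{0,\dots,n\}\setminus\{i\}$ with
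\[
v_i\prec x_i\quad\text{and}\quad v_i\prec x_j.
\]
For any $E$ we denote by $p$ the exponent of $t$ and by $x_m$ the space-time variable which is integrated last. We let $p_*$ be the smallest exponent of the variables from $t$ to $x_m$ in the enumeration, both included.
\end{definition}

Let $\beta>0$, $T\in(0,\infty)$ and $\mu\in(1/p,1]$. We denote by $E_\mu$ the space of functions on $(0,T)\times\R^{2n}$ with finite norm $\|t^{1-\mu}f\|_E$. Following \cite{NZ} we put
\[
J(k,\xi)=(1+\abs k^2)^{\frac{\beta}{2(\beta+1)}}+(1+\abs\xi^2)^{\frac\beta2}
\]
and define, for $s\in\R$, the Banach spaces
\[
X^s_\mu=J(D)^{-s}E_\mu,\qquad \BE^s_\mu=\{u\in X^{s+1}_\mu\colon Yu\in X^s_\mu\}
\]
with their natural norms. Here $Yu$ is taken in the sense of distributions on $(0,T)\times\R^{2n}$. The operator $D_v^\beta\colon X^{s+1}_\mu\to X^s_\mu$ is bounded by Lemma \ref{lem:LP}. For $E=L^p_tL^q_{x,v}$ and $s\ge0$ these are the data and solution spaces of \cite[Section 6]{NZ}.

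To define initial values, let $W_N$ be the dual of the Hilbert space with norm $\sum_{\abs{a}+\abs{b}\le N}\|(x,v)^a\partial^b\varphi\|_{L^2(\R^{2n})}$. The group $\Gamma(t)$ is strongly continuous on $W_N$. Since $t^{\mu-1}\in L^{p'}(0,T)$, H\"older's inequality gives $X^s_\mu\hookrightarrow L^1((0,T);W_N)$ for large $N$. We have $\partial_t(\Gamma(t)u(t))=\Gamma(t)Yu(t)$. Hence $\BE^s_\mu\hookrightarrow C([0,T];W_N)$, and
\begin{equation}\label{eq:ftc}
u(t)=\Gamma(-t)u(0)+\int_0^t\Gamma(-\tau)Yu(t-\tau)\dx\tau.
\end{equation}
We set ${}_0\BE^s_\mu=\{u\in\BE^s_\mu\colon u(0)=0\}$.

\begin{definition}
The Kolmogorov equation has \emph{kinetic maximal $X^s_\mu$-regularity} if $P\colon{}_0\BE^s_\mu\to X^s_\mu$ is an isomorphism.
\end{definition}

The shifts, averages and maximal function along characteristics are
\[
[U(\tau)f](t,x,v)=f(t-\tau,x-\tau v,v),
\]
\[
A_\sigma f=\frac1\sigma\int_0^\sigma U(\tau)f\dx\tau,\qquad
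\M f=\sup_{\sigma>0}\frac1{2\sigma}\int_{-\sigma}^\sigma U(\tau)\abs f\dx\tau.
\]

\begin{theorem}\label{thm:main}
Let $E$ be any mixed Lebesgue space as above, and let $\beta>0$, $s\in\R$, $T\in(0,\infty)$ and $\mu\in(1/p,1]$. The following are equivalent.
\begin{enumerate}[(i)]
\item The Kolmogorov equation has kinetic maximal $X^s_\mu$-regularity.
\item $\|D_v^\beta u\|_{X^s_\mu}\lesssim\norm{Pu}_{X^s_\mu}$ for all $u\in{}_0\BE^s_\mu$.
\item The operators $A_\sigma$, $\sigma>0$, are uniformly bounded on $E_\mu$.
\item $E$ is admissible and $\mu>1/p_*$.
\end{enumerate}
\end{theorem}

It is clear that (i) implies (ii). We prove (iv)$\Rightarrow$(i) in Section \ref{sec:suff} and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in Section \ref{sec:nec}.

\begin{remark}
With one exponent for each of $t$, $x$ and $v$, condition (iv) reads as follows. The rightmost norm is taken first.
\begin{center}
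\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$E$ & admissible & $p_*$\\ \hline
$L^p_tL^r_vL^q_x$ & always & $p$\\
$L^r_vL^p_tL^q_x$ & always & $p$\\
$L^r_vL^q_xL^p_t$ & always & $\min\{p,q\}$\\
$L^p_tL^q_xL^r_v$ & iff $q=r$ & $p$\\
$L^q_xL^r_vL^p_t$ & iff $q=r$ or $n=1$ & $\min\{p,q,r\}$\\
$L^q_xL^p_tL^r_v$ & iff $p=q=r$, or $p=r$ and $n=1$ & $\min\{p,q\}$
\end{tabular}
\end{center}
\end{remark}

We close this section by fixing a Littlewood--Paley decomposition. For a symbol $\phi$ and $\lambda>0$ let
\[
\phi^{[\lambda]}(k,\xi)=\phi(\lambda^{1+1/\beta}k,\lambda^{1/\beta}\xi).
\]
The function $\rho(k,\xi)=\abs k^{\beta/(\beta+1)}+\abs\xi^\beta$ satisfies $\rho^{[\lambda]}=\lambda\rho$ and $1+\rho\simeq J$. Choose an even $\psi_0\in C_c^\infty(\R^{2n};[0,1])$ with $\psi_0=1$ on $\{\rho\le1\}$ and $\psi_0=0$ on $\{\rho\ge2\}$. Put $\psi=\psi_0-\psi_0^{[2]}\ge0$, $\Delta_0=\psi_0(D)$, and $\Delta_j=\psi^{[2^{-j}]}(D)$ for $j\ge1$. By Lemma \ref{lem:LP},
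\[
\norm u_{X^s_\mu}\simeq\norm{(2^{js}\Delta_ju)_{j\ge0}}_{E_\mu(\ell^2)}.
\]

Transport interacts with this decomposition in two ways. Since $\F(v\cdot\nabla_xu)=-k\cdot\nabla_\xi\F u$, we have
\begin{equation}\label{eq:comm}
Y\phi^{[\lambda]}(D)u=\phi^{[\lambda]}(D)Yu-\lambda^{-1}(k\cdot\nabla_\xi\phi)^{[\lambda]}(D)u .
\end{equation}
Moreover, let $\zeta=(k,\xi)$, $\zeta'=(k,\xi+\tau k)$ and $\varkappa=\abs k^{\beta/(\beta+1)}$. Then $\varkappa\le\min\{\rho(\zeta),\rho(\zeta')\}$ and $\abs{\tau k}^\beta=(\abs\tau\varkappa)^\beta\varkappa$. Therefore
\begin{equation}\label{eq:shift}
(1+\abs\tau\varkappa)^{-\beta}\lesssim\frac{1+\rho(\zeta')}{1+\rho(\zeta)}\lesssim(1+\abs\tau\varkappa)^\beta .
\end{equation}
In particular, there is $C_0\ge1$ such that $\Delta_iU(\tau)\Delta_j=0$ unless $2^{\abs{i-j}}\le C_0(1+2^i\abs\tau)^\beta$.

\section{The maximal function along characteristics}\label{sec:max}

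Let $M_y$ be the one-dimensional Hardy--Littlewood maximal operator in the variable $y$. Bagby's extension \cite{Ba} of the Fefferman--Stein inequality says that $M_y$ is bounded on $L^q(\mathrm dy;Z)$ if $1<q<\infty$ and $Z$ is a mixed Lebesgue space with exponents in $(1,\infty)$. In particular it is bounded on $E(\ell^2)$.

\begin{prop}\label{prop:max}
If $E$ is admissible, then $\norm{(\M f_j)}_{E(\ell^2)}\lesssim\norm{(f_j)}_{E(\ell^2)}$. If moreover $\mu\in(1/p_*,1]$, then the same estimate holds in $E_\mu(\ell^2)$.
\end{prop}

\begin{proof}
Let $j\ne m$. If $j\ge1$ and $v_j\prec x_j$, then also $v_j\prec x_m$. If $m\ge1$ and $v_m\prec x_j$, then also $v_m\prec x_m$. Both cases are excluded by admissibility. We reorder each layer so that its velocities come last, keeping the order of the space-time variables. This changes neither $m$ nor $p_*$. Now each $x_j$ with $j\ne m$ is integrated before all variables on which $x_mv_j/v_m$ depends. Consequently the substitution
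\[
\Gamma_m\colon\quad x_j\mapsto x_j+x_m\frac{v_j}{v_m}\qquad(j\ne m),
\]
which is defined for $v_m\neq 0$, acts isometrically on $E$. It turns $U(\tau)$ into the shift $x_m\mapsto x_m-\tau v_m$. Thus $\Gamma_m\M=M_{x_m}\Gamma_m$, and the first claim follows from Bagby's inequality.

Put $a=1-\mu$ and let $f$ vanish for $t\le0$. We split the integral defining $\M f$ at $\tau=t/2$. The part $\tau>t/2$ is present only if $\sigma>t/2$. For $t>0$ this gives
\[
t^a\M f\le2^a\M(t^af)+t^{a-1}\int_0^tU(\tau)\abs f\dx\tau .
\]
The first term has been estimated. Let $H_j$ be the second term for $f=f_j$, and let $\bar t=\Gamma_mt$. Thus $\bar t=t$ if $m=0$, and $\bar t=t+x_m/v_m$ otherwise.

Take the $\ell^2$-norm of $(\Gamma_mH_j)$ and of $(\Gamma_m(t^af_j))$, and then the norms in all variables preceding $t$. Call the results $H$ and $F$. Neither $x_m$ nor $v_m$ is among these variables, so Minkowski's inequality yields
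\[
H\le\bar t^{\,a-1}\int_0^{\bar t}(\bar t-\tau)^{-a}F(x_m-\tau v_m)\dx\tau\qquad\text{where }\bar t>0.
\]
Here only the argument $x_m$ of $F$ is displayed. Choose $\gamma$ with $1/\mu<\gamma<p_*$. Then $a\gamma'<1$, and H\"older's inequality gives $H\lesssim(M_{x_m}F^\gamma)^{1/\gamma}$. All variables from $t$ to $x_m$ have exponents larger than $\gamma$. We apply Bagby's inequality in these variables, with the exponents divided by $\gamma$, and then take the remaining norms.
\end{proof}

\section{Kinetic maximal regularity for admissible norms}\label{sec:suff}

We introduce the symbols
\begin{equation}\label{eq:symbols}
\Phi(k,\xi)=\int_0^1\abs{\xi+\lambda k}^\beta\dx\lambda,\qquad G=e^{-\Phi},\qquad b=\abs{\xi+k}^\beta G .
\end{equation}
Then $G^{[\tau]}=\exp(-\int_0^\tau\abs{\xi+\lambda k}^\beta\dx\lambda)$ and $-\tau\partial_\tau G^{[\tau]}=b^{[\tau]}$. The equation $Pu=f$ amounts to the ordinary differential equation
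\begin{equation}\label{eq:ode}
(\partial_t+\abs{\xi-tk}^\beta)\F(\Gamma(t)u(t))=\F(\Gamma(t)f(t)).
\end{equation}
For $f\in L^1((0,T);L^2(\R^{2n}))$ its solution with $u(0)=0$ is
\[
Sf=\int_0^TG^{[\tau]}(D)U(\tau)f\dx\tau,
\]
compare \cite[Section 4]{NZ}. We cannot take norms under this integral, because $U(\tau)$ may be unbounded on an admissible space. Instead we write $U(\tau)=\partial_\tau(\tau A_\tau)$ and integrate by parts:
\begin{equation}\label{eq:parts}
Sf=\int_0^Tb^{[\sigma]}(D)A_\sigma f\dx\sigma+T\,G^{[T]}(D)A_Tf .
\end{equation}
For $i\ge1$ and $\theta_i=2^iT$, the substitution $\sigma=2^{-i}\theta$ gives
\begin{equation}\label{eq:block}
2^i\Delta_iSf=\int_0^{\theta_i}(\psi b^{[\theta]})^{[2^{-i}]}(D)A_{2^{-i}\theta}f\dx\theta
+\theta_i\,(\psi G^{[\theta_i]})^{[2^{-i}]}(D)A_Tf .
\end{equation}

\begin{prop}\label{prop:est}
Let $E$ be admissible, $\mu\in(1/p_*,1]$ and $s\in\R$. Then
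\[
\norm{Sf}_{X^{s+1}_\mu}\lesssim\norm f_{X^s_\mu}\qquad\text{for all }f\in X^s_\mu\cap L^1((0,T);L^2(\R^{2n})).
\]
\end{prop}

\begin{proof}
Let $f_{i,\theta}$ be the sum of those $\Delta_jf$ for which $2^{\abs{i-j}}\le C_0(1+\theta)^\beta$. By \eqref{eq:shift} we may replace $f$ by $f_{i,\theta}$ in the integral in \eqref{eq:block}, and by $f_{i,\theta_i}$ in the last term. Since $\abs{A_\sigma f}\le2\M f$, Proposition \ref{prop:max} gives
\[
\norm{(2^{is}A_{2^{-i}\theta}f_{i,\theta})_{i\ge0}}_{E_\mu(\ell^2)}
\lesssim\norm{(2^{is}f_{i,\theta})_{i\ge0}}_{E_\mu(\ell^2)}
\lesssim(1+\theta)^{N}\norm f_{X^s_\mu}
\]
with $N=\beta(\abs s+1)$. Lemma \ref{lem:dil} and Lemma \ref{lem:kernel} now yield
\[
\norm{(2^{i(s+1)}\Delta_iSf)_{i\ge1}}_{E_\mu(\ell^2)}
\lesssim\Big(\int_0^\infty e^{-c\theta}(1+\theta)^N\dx\theta+\sum_{i\ge1}\theta_ie^{-c\theta_i}(1+\theta_i)^N\Big)\norm f_{X^s_\mu}.
\]
The expression in brackets is finite. The kernels of $b^{[\sigma]}$ and $G^{[\sigma]}$ are integrable, with norms independent of $\sigma$. Hence \eqref{eq:parts} also gives $\norm{\Delta_0Sf}_{E_\mu}\lesssim\norm{\M f_{0,T}}_{E_\mu}\lesssim\norm f_{X^s_\mu}$. We conclude by Lemma \ref{lem:LP}.
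\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (iv)$\Rightarrow$(i)]
Let $\mathcal D$ be the set of $w\in{}_0\BE^s_\mu$ with compact spectrum such that $w,Yw\in L^1((0,T);L^2(\R^{2n}))$. For such $w$ we have $w=SPw$ by \eqref{eq:ode}. Since $Yw=Pw-D_v^\beta w$, Proposition \ref{prop:est} gives
\begin{equation}\label{eq:apriori}
\norm w_{\BE^s_\mu}\lesssim\norm{Pw}_{X^s_\mu}.
\end{equation}

We claim that $\mathcal D$ is dense in ${}_0\BE^s_\mu$. Let $u\in{}_0\BE^s_\mu$ and $u_N=\psi_0^{[2^{-N}]}(D)u$. The symbol $k\cdot\nabla_\xi\psi_0$ vanishes near the origin. By Lemma \ref{lem:LP} and dominated convergence, the commutator term $2^N(k\cdot\nabla_\xi\psi_0)^{[2^{-N}]}(D)u$ from \eqref{eq:comm} tends to zero in $X^s_\mu$. Therefore $u_N\to u$ in $\BE^s_\mu$.

Next choose $\omega\in\Sw(\R^{2n})$ with compact spectrum and $\omega(0)=1$, and put $\omega_\epsilon=\omega(\epsilon(x-tv),\epsilon v)$. Then $Y(\omega_\epsilon u_N)=\omega_\epsilon Yu_N$. As $\epsilon\to0$, the functions $\omega_\epsilon u_N$ and $\omega_\epsilon Yu_N$ converge to $u_N$ and $Yu_N$ in $E_\mu$. Their spectra stay in a fixed compact set, so $\omega_\epsilon u_N\to u_N$ in $\BE^s_\mu$. Both functions lie in $L^1((0,T);L^1)$ by H\"older's inequality, and hence in $L^1((0,T);L^2)$ by Bernstein's inequality. This proves the claim.

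Thus \eqref{eq:apriori} holds on ${}_0\BE^s_\mu$, and $P$ is injective with closed range. If $f\in C_c^\infty((0,T);\Sw)$, then $Sf\in{}_0\BE^s_\mu$ by Proposition \ref{prop:est} and the equation, and $PSf=f$. These $f$ are dense in $X^s_\mu$, so $P$ is surjective.
\end{proof}

\section{The trace space and the Cauchy problem}\label{sec:trace}

For $g\in\Sw'(\R^{2n})$ we write $g_j(t,x,v)=(\Delta_jg)(x-tv,v)$, and we put $I_j=(2^{-j-1},2^{-j})$. For $a\in\R$ let $\kinF^a_E$ be the space of all $g$ for which
\[
\norm g_{\kinF^a_E}=\Big\|\sum_{j\ge0}2^{ja}\one_{I_j}(t)\,g_j\Big\|_E
\]
is finite.

\begin{theorem}\label{thm:trace}
Let $E$ be admissible, $\beta>0$, $s\in\R$, $T\in(0,\infty)$ and $\mu\in(1/p_*,1]$. Then the trace space of $\BE^s_\mu$ is $\kinF^{s+\mu}_E$, with equivalent norms. The map
\[
\BE^s_\mu\to X^s_\mu\times\kinF^{s+\mu}_E,\qquad u\mapsto(Pu,u(0)),
\]
is an isomorphism, and $\BE^s_\mu\hookrightarrow C([0,T];\kinF^{s+\mu}_E)$.
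\end{theorem}

\begin{proof}
The functions $g_j$ are constant along characteristics. If $I,I'\subset(0,C2^{-j})$ are intervals and $\abs{I'}\simeq2^{-j}$, it follows that $\one_I\abs{g_j}\lesssim\M(\one_{I'}g_j)$. On $(0,2^{-j}T)$ we have $t^{1-\mu}\lesssim2^{-j(1-\mu)}$, and the two sides are comparable on the upper half of this interval. The unweighted part of Proposition \ref{prop:max} therefore gives
\begin{equation}\label{eq:tracenorm}
\norm g_{\kinF^{s+\mu}_E}\simeq\norm{\big(2^{j(s+1)}\one_{(0,2^{-j}T)}(t)g_j\big)_j}_{E_\mu(\ell^2)} .
\end{equation}

Let $u\in\BE^s_\mu$ and $g=u(0)$. By \eqref{eq:comm} and Lemma \ref{lem:LP} we have $\|(2^{js}Y\Delta_ju)\|_{E_\mu(\ell^2)}\lesssim\norm u_{\BE^s_\mu}$. Applying \eqref{eq:ftc} to $\Delta_ju$ we find
\[
\abs{g_j}\le\abs{\Delta_ju}+2^{1-j}T\,\M(Y\Delta_ju)\qquad\text{for }0<t<2^{-j}T .
\]
Now \eqref{eq:tracenorm} and Proposition \ref{prop:max} show that $\norm g_{\kinF^{s+\mu}_E}\lesssim\norm u_{\BE^s_\mu}$.

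Conversely, let $g\in\kinF^{s+\mu}_E$. Choose $\chi\in C_c^\infty([0,T))$ with $\chi(0)=1$ and consider
\[
w=\sum_{j\ge0}\chi(2^jt)g_j,\qquad Yw=\sum_{j\ge0}2^j\chi'(2^jt)g_j .
\]
By \eqref{eq:shift} the $j$th terms have spectrum in a set where $1+\rho\simeq2^j$. By Lemma \ref{lem:LP} and \eqref{eq:tracenorm} the first series converges in $\BE^s_\mu$, and $\norm w_{\BE^s_\mu}\lesssim\norm g_{\kinF^{s+\mu}_E}$. Moreover $w(0)=\sum_j\Delta_jg=g$. This identifies the trace space. The isomorphism property follows by applying Theorem \ref{thm:main} to $u-w$.

For the last assertion we extend $u$ to $(0,2T)$ by solving \eqref{eq:kol} there, with initial value $u(0)$ and with $Pu$ extended by zero. Since $\mu\le1$, the shifts $h\mapsto h(t_0+\cdot)$ with $t_0\in[0,T]$ are contractions from $E_\mu$ over $(0,2T)$ to $E_\mu$ over $(0,T)$. They are strongly continuous in $t_0$ by density of $C_c$, and they commute with $Y$ and $J(D)$. Hence $t_0\mapsto u(t_0+\cdot)$ is continuous with values in $\BE^s_\mu$ and bounded by $C\norm u_{\BE^s_\mu}$. It remains to take the trace.
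\end{proof}

\begin{remark}
\begin{enumerate}
\item If $x_m=t$, the isometry $\Gamma_0$ removes the shift in $g_j$. The norm of $\kinF^{s+\mu}_E$ is then equivalent to the mixed norm of $(2^{j(s+\mu-1/p)}\Delta_jg)_j$ in which $L^p(\mathrm dt)$ is replaced by $\ell^p$. For $E=L^p_tL^q_{x,v}$ this is the kinetic Besov space of \cite{NZ}. If some velocities are integrated after $t$, it is a space of Lizorkin--Triebel type, as one expects from the parabolic theory \cite{We,JS}.
\item Let $E=L^r_vL^q_xL^p_t$, and let $0\ne g\in\Sw$ have spectrum in $\{\rho\le1\}$. Only $j=0$ contributes to the norm of $g(x,v-w)$, and this norm is comparable to $\abs w^{1/q-1/p}$ for large $\abs w$. So for $p\ne q$ the trace space has no equivalent translation invariant norm.
\end{enumerate}
\end{remark}

\section{Necessity of the conditions on the norm and the weight}\label{sec:nec}

We first remove the diffusion by testing with slowly varying wave packets.

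\begin{lemma}\label{lem:resolvent}
In Theorem \ref{thm:main}, (ii) implies (iii).
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $\abs{\xi_0}^\beta=\lambda$. Let $\varphi\in C_c^\infty((0,T];\Sw)$ have compact spectrum, and put $u=e^{i\xi_0\cdot v}\varphi(t,\epsilon x,\epsilon v)$. Applying $Y$ to $u$ amounts to applying $Y$ to $\varphi$. Applying $\phi(D)$ to $u$ amounts to applying $\phi((0,\xi_0)+\epsilon D)$ to $\varphi$. We insert $u$ in (ii), cancel the dilation factor and let $\epsilon\to0$. Since $J^s$ and $\abs\xi^\beta$ are smooth near $(0,\xi_0)$, we obtain
\[
\lambda\norm\varphi_{E_\mu}\le C\norm{(\lambda+Y)\varphi}_{E_\mu},
\]
with $C$ independent of $\lambda$. By approximation the condition on the spectrum can be dropped. For $0\le f\in C_c^\infty((0,T)\times\R^{2n})$ take $\varphi=\int_0^\infty e^{-\lambda\tau}U(\tau)f\dx\tau$. Then $(\lambda+Y)\varphi=f$ and $0\le A_{1/\lambda}f\le e\lambda\varphi$. Positivity and density give (iii).
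\end{proof}

The next observation reduces the computation of norms to two variables and an index.

\begin{lemma}\label{lem:boxes}
Let $y,y',\eta$ be three different variables. Let $B_l$ be finitely many boxes in the variables other than $y,y'$, all translates of one another. Suppose that their $\eta$-sides are pairwise disjoint, and that their sides in the variables after $\eta$ do not depend on $l$. Then
\[
\Big\|\sum_lF_l(y,y')\one_{B_l}\Big\|_E=c_B\norm{(F_l)}.
\]
The norm on the right is the mixed norm in $y$, $y'$ and $l$, where $l$ has the position and the exponent of $\eta$. The factor $c_B$ is the product of the side lengths, each raised to the reciprocal of its exponent.
\end{lemma}

\begin{proof}
For fixed $\eta$ at most one term is nonzero, so the integrations before $\eta$ act termwise. The integration in $\eta$ produces the sum over $l$. The later box variables only contribute constant factors.
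\end{proof}

\begin{prop}\label{prop:besi}
If Theorem \ref{thm:main} (iii) holds, then $E$ is admissible.
\end{prop}

\begin{proof}
Let $f\in E$ have compact support and put $f_\lambda(t,x,v)=f(\lambda(t-T/2),\lambda x,v)$. Then $A_{6/\lambda}f_\lambda=(A_6f)_\lambda$. For large $\lambda$ both functions are supported in $T/4<t<T$, where the weight is comparable to one. Hence
\begin{equation}\label{eq:A6}
\norm{A_6f}_E\lesssim\norm f_E .
\end{equation}

Suppose that $v_i\prec x_i$ and $v_i\prec x_j$ with $j\ne i$. Write $\{y,y'\}=\{x_i,x_j\}$, where $y$ is integrated first, and let $q$ and $\tilde q$ be the exponents of $y$ and $y'$. Since $v_i\prec y$, there is a variable $\eta$ with exponent $r\ne q$ which is either $v_i$ or lies between $v_i$ and $y$.

\emph{Step 1.} We use a standard form of the Besicovitch construction, compare \cite{Ke}. For $N\in\mathbb N$ and $w\in\{0,1\}^N$ let
\[
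L_w(y')=y'+\sum_{a=1}^Nw_a2^{-a}\Big(y'-\frac aN\Big).
\]
These lines have distinct slopes in $[1,2)$. For $y'\in I^+=(2,5/2)$ the numbers $y'-a/N$ are at least one and decrease in $a$. Looking at the first index where $w$ and $\tilde w$ differ, we get $\abs{L_w(y')-L_{\tilde w}(y')}\ge2^{-N}$.

For $y'\in I^-=(0,1/2)$ let $a_0=\lceil Ny'\rceil$. The terms with $a>a_0$ add up to at most
\[
\sum_{a>a_0}2^{-a}\,\frac{a-a_0+1}N=\frac{3\cdot2^{-a_0}}N
\]
in absolute value, and the other terms take at most $2^{a_0}$ values. So the $2^{-N-1}$-neighbourhood of $\{L_w(y')\}_w$ has measure at most $6/N+2^{a_0-N}\lesssim1/N$.

For $c\in\{1/4,1/2\}$ put $\Sigma^\pm_w(c)=\{y'\in I^\pm,\ \abs{y-L_w(y')}<c2^{-N}\}$ and
\[
\nu^\pm(c)=\Big\|\Big(\sum_w\one_{\Sigma^\pm_w(c)}\Big)^{1/r}\Big\|_{L^{\tilde q}_{y'}L^q_y}.
\]
For each $y'\in I^\pm$ the sum has integral $2c$ in $y$. By disjointness $\nu^+(c)\simeq1$. H\"older's inequality gives $\nu^-(c)\gtrsim N^{1/r-1/q}$ if $q>r$, and $\nu^-(c)\lesssim N^{1/r-1/q}$ if $q<r$.

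If $q<r$, let $R_w=\Sigma^-_w(1/2)$ and $R'_w=\Sigma^+_w(1/4)$. If $q>r$, let $R_w=-\Sigma^+_w(1/2)$ and $R'_w=-\Sigma^-_w(1/4)$. In both cases $y'$ is larger on $R_w'$ than on $R_w$, and
\begin{equation}\label{eq:ratio}
\norm{(\one_{R'_w})}_{L^{\tilde q}L^q\ell^r}\gtrsim N^{\abs{1/r-1/q}}\norm{(\one_{R_w})}_{L^{\tilde q}L^q\ell^r}.
\end{equation}

\emph{Step 2.} Let $v^w\in\R^n$ have all components equal to one except the $i$th. That component is the slope of $L_w$ if $y=x_i$, and its reciprocal if $y=x_j$. In the $(y,y')$-plane a characteristic with velocity $v^w$ is parallel to $L_w$, and $y'$ increases along it with speed in $(1/2,1]$. Hence, if $v$ is sufficiently close to $v^w$, a backward characteristic starting in $R'_w$ spends time at least $1/4$ in $R_w$ during $0<\tau<6$. In that time every other space-time variable changes by less than $12$.

Choose boxes $B_w$ as in Lemma \ref{lem:boxes} in which only the sides for $v_i$ and $\eta$ depend on $w$. Their space-time sides have length $25$. Their velocity sides are so short and so placed that the previous paragraph applies. This is compatible with disjointness of the $\eta$-sides, whichever variable $\eta$ is. Let $B'_w$ have the same velocity sides and concentric space-time sides of length one. Then
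\[
A_6\Big(\sum_w\one_{R_w}\one_{B_w}\Big)\ge\frac1{24}\sum_w\one_{R'_w}\one_{B'_w}.
\]
The quotient $c_{B'}/c_B$ does not depend on $N$. By Lemma \ref{lem:boxes}, the estimates \eqref{eq:A6} and \eqref{eq:ratio} contradict each other for large $N$.
\end{proof}

\begin{prop}\label{prop:weight}
If Theorem \ref{thm:main} (iii) holds, then $\mu>1/p_*$.
\end{prop}

\begin{proof}
Since $\mu>1/p$, we may assume $p_*<p$. Then $m\ge1$, and $p_*$ is the exponent of a variable $\eta$ which comes after $t$ and not after $x_m$. For $0\le h\in C_c(0,T)$, $c\in\{1,2\}$ and $0<\epsilon<1$ put
\[
F_l^{h,c}(t,x_m)=h(t)\one_{\{\abs{x_m-t-l\epsilon}<c\epsilon\}} .
\]
Here $l$ runs over the integers with $\abs l\le2T/\epsilon$ if $\eta\ne x_m$, and $l=0$ if $\eta=x_m$. As $\epsilon\to0$ we have, uniformly in $l$ and $x_m$,
\[
\|F_l^{h,c}(\cdot,x_m)\|_{L^p}=(2c\epsilon)^{1/p}\big(h(x_m-l\epsilon)+o(1)\big).
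\]
If $\eta\ne x_m$, the $\ell^{p_*}$-norm in $l$ is, up to a power of $\epsilon$, a Riemann sum for the norm of $h$ in $L^{p_*}(x_m-2T,x_m+2T)$. This norm is at most $\norm h_{p_*}$, with equality for $\abs{x_m}\le T$, and it vanishes for $\abs{x_m}>3T$. If $\eta=x_m$, the norm in $x_m$ produces $\norm h_{p_*}$ directly. In both cases there is an exponent $a$, independent of $h$ and $c$, such that
\begin{equation}\label{eq:riemann}
\lim_{\epsilon\to0}\epsilon^{a}\|(F_l^{h,c})\|\simeq\norm h_{p_*}
\end{equation}
with constants independent of $h$.

Choose boxes $B_l$ in the variables other than $t,x_m$, as in Lemma \ref{lem:boxes} if $\eta\ne x_m$. We take position sides of length $3$, and velocities within $\epsilon/T$ of the $m$th unit vector. Let $B'_l$ have the same velocity sides and concentric position sides of length one. Along the corresponding characteristics, $x_m-t$ and the other positions change by less than $\epsilon$ in time $T$. Fix $0\ne h_0\in C_c((T/2,T);[0,1])$. For $0\le h\in C_c(0,T/2)$ we get
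\[
TA_T\Big(\sum_lF_l^{h,2}\one_{B_l}\Big)\ge\norm h_1\sum_lF_l^{h_0,1}\one_{B'_l}.
\]
Now (iii), Lemma \ref{lem:boxes} and \eqref{eq:riemann} give $\norm h_1\lesssim\|t^{1-\mu}h\|_{p_*}$. By duality $t^{\mu-1}\in L^{p_*'}(0,T/2)$, which means $\mu>1/p_*$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Loss of derivatives for bounded velocities and the Kakeya conjecture}\label{sec:loss}

In this section $E=L^p_tL^q_xL^r_v$ with $p,q,r\in(1,\infty)$, and $\mu=T=1$. We write $B_R$ for the ball of radius $R$ about the origin of $\R^n$. For $\gamma\ge0$ consider the estimate
\begin{equation}\label{eq:loss}
\norm{Sf}_{X_1^{1-\gamma/\beta}}\lesssim\norm f_E
\end{equation}
for all bounded $f$ which vanish outside a bounded subset of $(0,1)\times\R^n\times B_1$. It expresses maximal regularity with a loss of $\gamma$ derivatives in $v$ and $\gamma/(\beta+1)$ derivatives in $x$. Let $\kappa(p,q,r)$ be the infimum of all $\gamma\ge0$ for which it holds.

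For $F$ on $\R^{1+n}$ we write the Kakeya maximal function in terms of slopes,
\[
\K_\delta F(\omega)=\sup_{a\in\R^n}\delta^{-n}\int_1^2\int_{B_\delta}\abs{F(\sigma,a+\sigma\omega+y)}\dx y\dx\sigma .
\]
For $1<d\le n+1$ let $\mathrm K(d)$ be the statement that, for all $\epsilon>0$ and $0<\delta\le1$,
\[
\norm{\K_\delta F}_{L^d(B_{1/2})}\le C_\epsilon\,\delta^{1-\frac{n+1}d-\epsilon}\norm F_{L^d(\R^{1+n})}.
\]
The Kakeya maximal conjecture in $\R^{n+1}$ is $\mathrm K(n+1)$. C\'ordoba \cite{Co} proved it for $n=1$, and Wolff \cite{Wo} proved $\mathrm K(\frac{n+3}2)$ for $n\ge2$.

\begin{theorem}\label{thm:loss}
Let $\beta>0$. Estimate \eqref{eq:loss} holds with $\gamma=0$ if and only if $q=r$, and we always have $\kappa(p,q,r)=\kappa(p',q',r')$. For $q\le r$ put $\alpha=\frac1q-\frac1r$ and
\[
\kappa_d=n\alpha-\min\Big\{\frac1{p'},\frac1{q'},(d-1)\alpha\Big\},
\]
so that $\kappa_{n+1}$ is the number \eqref{eq:lossintro}. Then the following hold.
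\begin{enumerate}[(a)]
\item $\kappa(p,q,r)\ge\kappa_{n+1}$.
\item If $\mathrm K(d)$ holds, then $\kappa(p,q,r)\le\kappa_d$.
\item We have $\kappa(p,q,r)=\kappa_{n+1}$ for all $p$ and all $q\le r$ if and only if $\mathrm K(n+1)$ holds.
\end{enumerate}
In particular, $\kappa(p,q,r)=\kappa_{n+1}$ holds unconditionally if $n=1$ or if $\min\{\frac1{p'},\frac1{q'}\}\le\frac{n+1}2\alpha$.
\end{theorem}

A proof of the conjecture in $\R^3$ is presented in the preprint \cite{OA}. By (c) it gives the formula for $n=2$ as well. We do not use it below.

We compare $S$ with a positive operator. Let $\chi_\delta=\delta^{-2n}\one_{B_\delta\times B_\delta}$ and
\[
N_\delta f=\chi_\delta*A_1(\one_{\{\abs v<1\}}f),
\]
where the convolution is in $(x,v)$. For $z=(t,x,v)$ this means $N_\delta f(z)=\delta^{-2n}\int_{\Omega(z)}f$, with
\[
\Omega(z)=\{z'\colon0<t-t'<1,\ \abs{v'}<1,\ \abs{v-v'}<\delta,\ \abs{x-x'-(t-t')v'}<\delta\}.
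\]
Let $\nu(\delta)$ be the norm of $N_\delta$ on $E$. Covering a box by translates of a smaller one shows that $\nu(\delta)\simeq\nu(\delta')$ whenever $\delta\simeq\delta'$.

\begin{lemma}\label{lem:tubes}
If \eqref{eq:loss} holds, then $\nu(\delta)\lesssim\delta^{-\gamma}$ for $\delta\le1$. Conversely, this bound implies \eqref{eq:loss} with any larger value of $\gamma$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:loss}. Let $i\ge1$ and $R=2^{i/\beta}$, so that $\|2^i\Delta_iSf\|_{E_1}\lesssim R^\gamma\norm f_E$. Stretching $(t,x)$ by the factor $2^i$ turns $2^i\Delta_iS$ into
\[
Vf(z)=R^{2n}\int_{t'<t}K\big(t-t',R(x-x'-(t-t')v'),R(v-v')\big)f(z')\dx z',
\]
where $K(\theta,\cdot)=\F^{-1}(\psi G^{[\theta]})$. Thus $\|\one_{(0,2)}(t)Vf\|_E\lesssim R^\gamma\norm f_E$ for $f$ as in \eqref{eq:loss}. The function $K$ is real and continuous, and $K(\theta,0,0)>0$ for $\theta\ge0$. Hence $K\ge c$ on $[0,2]\times B_c\times B_c$ for some $c\in(0,1)$.

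Put $\delta=c/(16R)$ and partition $\R^{2n}$ into cubes $Q$ of diameter $\delta$. For $f\ge0$ as in \eqref{eq:loss} let $f_Q=f\,\one_Q(x-tv,v)$. Fix $z$ with $0<t<2$. If $z'\in\Omega(z)$, then $(x'-t'v',v')$ lies within $4\delta$ of $(x-tv,v)$. So only a bounded number of the $f_Q$ contribute to $N_\delta f(z)$. On the support of each of them $\abs{v-v'}\le5\delta$ and $\abs{x-x'-(t-t')v'}\le15\delta$. It follows that
\[
N_\delta f(z)\lesssim\max_Q\abs{Vf_Q(z)}\le\mathbf E\,\Big|V\Big(\sum_Q\pm f_Q\Big)(z)\Big|,
\]
where $\mathbf E$ is the mean over all choices of signs. Since $\abs{\sum_Q\pm f_Q}=f$, we get $\norm{N_\delta f}_E\lesssim\delta^{-\gamma}\norm f_E$. For general $f$ we use monotone convergence and a decomposition into unit time intervals, which is possible because $t$ is integrated last.

For the converse choose $\phi\in C_c^\infty(\R^{2n})$ with $\phi=1$ on $\{\rho\le2\}$, and let $i\ge0$. Stretching $(t,x)$ by $2^i/\theta$ turns $\phi^{[2^{-i}]}(D)A_{2^{-i}\theta}$ into $A_1$ followed by convolution with a normalized Schwartz function. Its widths are $2^{-i/\beta}/\theta$ in $x$ and $2^{-i/\beta}$ in $v$. It is therefore dominated by a constant times an average of translates of $\chi_\delta$, where $\delta=2^{-i/\beta}/(1+\theta)$. Hence
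\[
\|\phi^{[2^{-i}]}(D)A_{2^{-i}\theta}f\|_E\lesssim2^{i\gamma/\beta}(1+\theta)^\gamma\norm f_E .
\]
We insert this in \eqref{eq:block}, or in \eqref{eq:parts} if $i=0$, and use Lemma \ref{lem:kernel}. The result is $\norm{\Delta_iSf}_{E_1}\lesssim2^{i(\gamma/\beta-1)}\norm f_E$, and summation over $i$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
For $q=r$, Proposition \ref{prop:est} gives \eqref{eq:loss} with $\gamma=0$. Conversely, that estimate makes $\nu$ bounded. Letting $\delta\to0$ we see that $A_1\one_{\{\abs v<1\}}$ is bounded on $E$. Dilations in $(x,v)$ and in $(t,x)$ then give Theorem \ref{thm:main} (iii), so $q=r$.

If $z'\in\Omega(z)$ and $\delta\le1$, then $\abs v<2$ and $\abs{x-x'-(t-t')v}<2\delta$. After reflecting $(t,x)$ and halving $(x,v)$, the adjoint of $N_\delta$ is thus dominated by $CN_\delta$. By Lemma \ref{lem:tubes} this proves $\kappa(p,q,r)=\kappa(p',q',r')$.

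(a) Let $\delta$ be small, let $1\le L\le1/(8\delta)$, and put $y_l=(l,0,\dots,0)$. Let $f$ be the indicator function of
\[
\bigcup_{l=1}^L\{l\delta<t<(l+1)\delta,\ \abs{x-y_l}<4\delta,\ \abs v<1\}.
\]
Then $\norm f_E\simeq(L\delta)^{1/p}\delta^{n/q}$. Suppose that $1/2<t<1$, $\abs{x-y_l}<1/8$ and $\abs{v-(x-y_l)/(t-l\delta)}<\delta$. Then $f=1$ on the part of $\Omega(z)$ where $l\delta<t'<(l+1)\delta$, so $N_\delta f(z)\gtrsim\delta$. Hence $\norm{N_\delta f}_E\gtrsim\delta^{1+n/r}L^{1/q}$, and
\[
\nu(\delta)\gtrsim\delta^{-n\alpha+1/p'}L^{1/q-1/p}.
\]
The choices $L=1$ and $L\simeq1/\delta$ give $\kappa\ge n\alpha-1/p'$ and $\kappa\ge n\alpha-1/q'$. Also $\kappa\ge0$ by definition.

(b) Let $N^0_\delta f=(N_\delta f)|_{t=0}$, and let $\nu_0(p_0,q,r)$ be the norm of $N^0_\delta\colon L^{p_0}_tL^q_xL^r_v\to L^q_xL^r_v$. Since $N_\delta f(t)$ only involves the times in $(t-1,t)$, we have $\nu(\delta)\le\nu_0(p_0,q,r)$ for $p_0\le p$. As $\Gamma(t)$ preserves measure,
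\begin{equation}\label{eq:E1}
\nu_0(1,\varrho,\varrho)\lesssim1\qquad(1\le\varrho\le\infty).
\end{equation}
We claim that $\mathrm K(d)$ implies
\begin{equation}\label{eq:E2}
\nu_0(d,d,\infty)\lesssim\delta^{-a},\qquad a=\frac nd-\frac1{d'}+\epsilon .
\end{equation}
Put $F(\tau,x)=\norm{f(-\tau,x,\cdot)}_\infty$. Then $\sup_v\abs{N^0_\delta f(x,v)}$ is at most a constant times the sum over $\lambda=1,\frac12,\frac14,\dots$ of
\[
\mathcal N_{\lambda,\delta}F(x)=\sup_{\abs w<1}\delta^{-n}\int_{\lambda/2}^\lambda\int_{B_\delta}F(\tau,x+\tau w+y)\dx y\dx\tau .
\]
For $\lambda=1$ we use a projective transformation, as in \cite{Ta}. Let $\tilde F(\sigma,y)=F(1/\sigma,y/\sigma)$ for $1\le\sigma\le2$. With $\sigma=1/\tau$ we have $F(\tau,x+\tau w+y)=\tilde F(\sigma,w+\sigma x+\sigma y)$, so $\mathcal N_{1,\delta}F\lesssim\K_{2\delta}\tilde F$. For $\delta\le1/2$ and $x\in B_{1/2}$, only the values of $F$ on $[1/2,1]\times B_2$ matter. Summing over translates, we find that $\mathcal N_{1,\delta}\colon L^d\to L^d$ has norm $\lesssim\delta^{-a}$. For $\delta>1/2$ its norm is $\lesssim1$. By scaling, $\mathcal N_{\lambda,\delta}$ has $\lambda^{1/d'}$ times the norm of $\mathcal N_{1,\delta/\lambda}$. Summation over $\lambda$ proves \eqref{eq:E2}.

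Now let $\theta=\min\{1/p',1/q',(d-1)\alpha\}$ and $\vartheta=d'\theta$. We have
\[
\theta\le\frac1{d'}\cdot\frac1{q'}+\frac1d\cdot(d-1)\alpha=\frac1{d'r'},
\]
so $\varrho=(1-\vartheta)r\ge1$. Interpolation \cite{BP} between \eqref{eq:E1} and \eqref{eq:E2} with parameter $\vartheta$ gives
\[
\nu_0(p_0,q_0,r)\lesssim\delta^{-n(1/q_0-1/r)+\theta-\epsilon},\qquad\frac1{p_0}=1-\theta,\quad\frac1{q_0}=\frac1r+\frac\theta{d-1}.
\]
By the choice of $\theta$ we have $p_0\le\min\{p,q\}$ and $q_0\ge q$.

It remains to lower $q_0$ to $q$. For $f\ge0$ we have $N_\delta f\lesssim N_{2\delta}(\delta^{-n}\one_{B_\delta}*_xf)$. By Young's inequality this convolution maps $L^q_xL^r_v$ to $L^{q_0}_xL^r_v$ with norm $\lesssim\delta^{-n(1/q-1/q_0)}$. If $f$ is supported in a unit cube $Q$ in $x$, then $N^0_\delta f$ is supported in a bounded neighbourhood of $Q$, and H\"older's inequality gives
\[
\|N^0_\delta f\|_{L^q_xL^r_v}\lesssim\delta^{-n\alpha+\theta-\epsilon}\norm f_{L^{p_0}_tL^q_xL^r_v}.
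\]
For general $f$ we take the $\ell^q$-sum over the cubes and use Minkowski's inequality, which applies because $p_0\le q$. Thus $\nu(\delta)\lesssim\delta^{-\kappa_d-\epsilon}$, and Lemma \ref{lem:tubes} gives (b).

(c) One direction follows from (a) and (b). For the other we adapt the rescaling by which Tao \cite{Ta} passes from Nikodym to Kakeya estimates. Let $p=q=n+1\le r$. Then $\kappa_{n+1}=0$, so the hypothesis gives $\nu(\delta)\lesssim\delta^{-\epsilon}$.

Let $\delta$ be small. Since the tubes have bounded diameter, it suffices to estimate $\K_\delta F$ for $F\ge0$ supported in $[1,2]\times B_C$, with $C=C(n)$. Put $f(t,x,v)=F(t/\delta,x/\delta)\one_{\{\abs v<1\}}$, so that $\norm f_E\simeq\delta\norm F_{n+1}$. Let $1/2<t<1$ and $\abs\omega<1/2$. Choose $a$ with $\abs a\lesssim1$ which realizes at least half of the supremum in $\K_\delta F(\omega)$, and put $v_*=\omega-\delta a/t$. If $\abs{v'-v_*}<\delta^2$ and $1\le\sigma\le2$, then
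\[
t\omega-(t-\delta\sigma)v'=\delta(a+\sigma\omega)+O(\delta^2).
\]
For a large constant $C'$ it follows that $N_{C'\delta^2}f(t,t\omega,v)\gtrsim\delta\,\K_\delta F(\omega)$ whenever $\abs{v-v_*}<\delta^2$. Taking norms gives
\[
\norm{\K_\delta F}_{L^{n+1}(B_{1/2})}\lesssim\delta^{-2n/r-2\epsilon}\norm F_{n+1}.
\]
Since $r$ may be arbitrarily large, $\mathrm K(n+1)$ follows.

The final assertion is a consequence of (a), (b) and the theorems of C\'ordoba and Wolff.
\end{proof}

\appendix
\section{Fourier multipliers in mixed norms}

Here $E$ is an arbitrary mixed Lebesgue space with exponents in $(1,\infty)$. Multipliers in $(x,v)$ commute with the temporal weight, so bounds on $E$ carry over to $E_\mu$. Lizorkin's theorem \cite{Li} states that $\phi(D)$ is bounded on $E$ if $\phi$ is smooth off the coordinate hyperplanes and $\abs{\zeta^a\partial^a\phi(\zeta)}\le C$ there for all $a\in\{0,1\}^{2n}$. The operator norm is then $\lesssim C$.

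\begin{lemma}\label{lem:LP}
Let $s\in\R$.
\begin{enumerate}[(a)]
\item $D_v^\beta\colon X^{s+1}_\mu\to X^s_\mu$ is bounded.
\item $\|(2^{js}\Delta_ju)_{j\ge0}\|_{E_\mu(\ell^2)}\lesssim\norm u_{X^s_\mu}$. The same holds with $\phi^{[2^{-j}]}(D)$ in place of $\Delta_j$, for every $\phi\in C_c^\infty(\R^{2n}\setminus\{0\})$.
\item If $u_j$ has spectrum in $\{C^{-1}2^j\le1+\rho\le C2^j\}$, then $\|\sum_{j\ge0}u_j\|_{X^s_\mu}\lesssim\|(2^{js}u_j)\|_{E_\mu(\ell^2)}$. The series converges in $X^s_\mu$ if the right-hand side is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\abs{\zeta^a\partial^aJ^s}\lesssim J^s$ and $\abs{\zeta^a\partial^a\abs\xi^\beta}\lesssim\abs\xi^\beta$. So Lizorkin's theorem applies to $\abs\xi^\beta J^{-1}$, which gives (a). The operators $\zeta^a\partial^a$ commute with dilations. Hence the theorem also applies to the finite sums $\sum_j\pm2^{js}J^{-s}\phi^{[2^{-j}]}$, uniformly in the signs, and to $J^{-s}\psi_0$. The inequalities of Khintchine and Minkowski give $\mathbf E\|\sum\pm f_j\|_E\simeq\|(f_j)\|_{E(\ell^2)}$, and (b) follows.

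For (c) choose dyadic cutoffs $\phi_j$ which equal one on the given spectra. With independent signs $\epsilon_j$ we have, for finite sums,
\[
J(D)^s\sum_ju_j=\mathbf E\Big[\Big(\sum_i\epsilon_i2^{-is}J^s\phi_i\Big)(D)\sum_j\epsilon_j2^{js}u_j\Big].
\]
The same two tools give the estimate. Convergence follows by applying it to the tails and using dominated convergence.
\end{proof}

The symbols in \eqref{eq:symbols} need not be smooth. We measure them in the Beurling algebra $\W$ of all $\phi$ with finite norm
\[
\norm\phi_\W=\int_{\R^{2n}}\abs{\F^{-1}\phi(z)}(1+\abs z)^{\beta/2}\dx z .
\]
It is a Banach algebra under pointwise multiplication and contains $C_c^\infty$. For invertible linear maps $L$ we have
\begin{equation}\label{eq:linear}
\norm{\phi\circ L}_\W\le\max\{1,\norm L\}^{\beta/2}\norm\phi_\W .
\end{equation}
The weight grows polynomially, so the characters of $\W$ are the point evaluations. By Gelfand's formula, $\lim_N\|\phi^N\|_\W^{1/N}=\norm\phi_\infty$.

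The next lemma rests on a version of Bourgain's logarithmic bound for translations \cite{Bo}, which we prove directly.

\begin{lemma}\label{lem:dil}
If $\phi\in\W$ is supported in $\{\rho\le2\}$, then
\[
\|(\phi^{[2^{-i}]}(D)f_i)_i\|_{E(\ell^2)}\lesssim\norm\phi_\W\norm{(f_i)_i}_{E(\ell^2)} .
\]
\end{lemma}

\begin{proof}
It suffices to consider finite sequences. Choose $\varphi\in\Sw(\R)$ with $\prod_l\hat\varphi(\zeta_l)=1$ on $\{\rho\le2\}$. Then
\[
\phi(\zeta)=\int_{\R^{2n}}\F^{-1}\phi(z)\prod_{l=1}^{2n}e^{-iz_l\zeta_l}\hat\varphi(\zeta_l)\dx z .
\]
Each factor gives an operator $V_a\colon(f_i)\mapsto(K_i*f_i)$, where the convolution is in a single variable $y$ and
\[
K_i(y)=\lambda^i\varphi(\lambda^iy-a),\qquad a=z_l,\quad\lambda\in\{2^{1+1/\beta},2^{1/\beta}\}.
\]
Since $\prod_l\log(2+\abs{z_l})\lesssim(1+\abs z)^{\beta/2}$, it is enough to show that $V_a$ has norm $\lesssim\log(2+\abs a)$ on $E(\ell^2)$. For $h\ne0$ we have
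\[
\sum_i\int_{\abs y>2\abs h}\abs{K_i(y-h)-K_i(y)}\dx y\lesssim\sum_i\min\Big\{\lambda^i\abs h,\,1,\,\frac{1+\abs a}{\lambda^i\abs h}\Big\}\lesssim\log(2+\abs a).
\]
This is H\"ormander's condition for the kernel of $V_a$, viewed as an operator on any $\ell^2$-valued mixed Lebesgue space $Z$. By the theorem of Benedek, Calder\'on and Panzone \cite{BCP}, a bound $\lesssim\log(2+\abs a)$ on $L^\varrho(\mathrm dy;Z)$ for one $\varrho\in(1,\infty)$ implies such a bound for every $\varrho\in(1,\infty)$.

The bound is trivial for $Z=\ell^2$ and $\varrho=2$. We now add the variables preceding $y$ to $Z$, one at a time. At each step we take $\varrho$ equal to the exponent of the new variable, use Fubini's theorem, and apply \cite{BCP} again. Finally we take the norms in the variables after $y$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $\chi\in C_c^\infty(\R^{2n})$ we have $\abs\xi^\beta\chi\in\W$. The symbols $G$ and $b$ belong to $\W$, and there is $c>0$ such that
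\[
\|\psi G^{[\theta]}\|_\W+\|\psi b^{[\theta]}\|_\W\lesssim e^{-c\theta}\qquad\text{for all }\theta>0 .
\]
\end{lemma}

In particular, on functions with compact spectrum $D_v^\beta$ is a convolution with an integrable kernel. Its realizations in $E_\mu$ and in $L^1((0,T);L^2)$ therefore agree.

\begin{proof}
Let $\chi_1\in C_c^\infty(\R^n)$ equal one on a large ball, and put $\eta=\chi_1(k)\abs\xi^\beta(\chi_1(\xi)-\chi_1(2\xi))\in C_c^\infty$. Then
\[
\chi_1(k)\chi_1(\xi)\abs\xi^\beta=\sum_{l\ge0}2^{-l\beta}\eta(k,2^l\xi),
\]
and the series converges in $\W$ by \eqref{eq:linear}. This proves the first claim. By \eqref{eq:linear} again, $\chi\abs{\xi+\lambda k}^\beta$ is bounded in $\W$ for $0\le\lambda\le1$. Hence $\chi\Phi\in\W$. Taking a second cutoff equal to one on the support of $\chi$ and using the exponential series, we see that $\chi e^{-\lambda\Phi}$ is bounded in $\W$ for $0\le\lambda\le1$.

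Now let $\chi$ vanish near the origin. Choose $\tilde\chi\in C_c^\infty(\R^{2n}\setminus\{0\};[0,1])$ equal to one on its support. Since $\Phi>0$ away from the origin, $h=\tilde\chi e^{-\Phi}\in\W$ satisfies $\norm h_\infty<1$. With $N=\lfloor\lambda\rfloor$, Gelfand's formula gives
\[
\|\chi e^{-\lambda\Phi}\|_\W\le\|h^N\|_\W\,\|\chi e^{-(\lambda-N)\Phi}\|_\W\lesssim e^{-c\lambda}\qquad(\lambda\ge1).
\]

Take an isotropic dyadic partition of unity $1=\chi_0+\sum_{l\ge1}\chi(2^{-l}\cdot)$. The functions $\Phi$ and $\abs{\xi+k}^\beta$ are homogeneous of degree $\beta$. By the last estimate and \eqref{eq:linear}, the $l$th pieces of $G$ and $b$ have norm $\lesssim2^{l\beta}\exp(-c2^{l\beta})$. Therefore $G,b\in\W$, and \eqref{eq:linear} gives the asserted bound for $\theta\le1$.

For $\theta\ge1$ only the pieces with $2^l\gtrsim\theta^{1/\beta}$ contribute to $\psi G^{[\theta]}$ and $\psi b^{[\theta]}$. The dilation increases their norms by at most the factor $\theta^{(\beta+1)/2}$. Summing over these $l$ and decreasing $c$ completes the proof.
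\end{proof}

\end{document}
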